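\documentclass[11pt,a4paper]{article}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\llb}{\llbracket}
\newcommand{\rlb}{\rrbracket}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\title{Completeness of symmetries and conserved quantities for the dispersionless Kadomtsev-Petviashvili hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

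\begin{document}

\maketitle

\begin{abstract}
We classify the symmetries, conserved quantities, Noether operators and recursion operators of each nonlinear equation in the isospectral and non-isospectral dispersionless Kadomtsev-Petviashvili hierarchies. They are sought among formal series in the field that are local in $Y$, may be nonlocal in $X$, and may depend polynomially on $X,Y$ and smoothly on time. Every symmetry vanishing at the zero field is a combination of Orlov-Schulman flows and one scaling. For an isospectral equation the symmetries form the Lie algebra of polynomial vector fields on the plane with constant divergence. All conserved quantities without a linear term are given by one residue formula, the Hamiltonian operator is unique up to a factor, and all recursion operators are constants. The same proof gives the classification for the Kadomtsev-Petviashvili hierarchy and for the semi-discrete dispersionless hierarchy, whose continuum limit is also obtained.
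\vskip 6pt
\noindent{\textbf{Keywords:}} dispersionless Kadomtsev-Petviashvili hierarchy, nonlocal symmetries, Hamiltonian structures, conserved quantities, three-wave resonance.\\
\noindent{\textbf{PACS:}} 02.30.Ik
\end{abstract}

\section{Introduction}\label{sec:intro}

The dispersionless Kadomtsev-Petviashvili (dKP) equation
\begin{align}\label{eq:dKP}
U_T=3UU_X+\frac34\pa_X^{-1}U_{YY}
\end{align}
is the member $\epsilon=h=0$ of the family
\begin{align}\label{eq:family}
U_T=\frac{\epsilon^2}{4}U_{XXX}+3U\Big(U_X+\frac h2U_Y\Big)+\frac34\pa_X^{-1}U_{YY},\qquad \epsilon h=0.
\end{align}
For $\epsilon\neq0$ this is the Kadomtsev-Petviashvili (KP) equation. For $h\neq0$ it is the semi-discrete dKP equation, i.e., the dispersionless limit of the differential-difference KP equation \cite{Yu,FHTZ}, written in a moving frame.

Many symmetries of these equations are known. For KP, master symmetries produce time-dependent symmetries and conserved quantities \cite{OF,CLL,Fuch}. Orlov and Schulman found a two-index family of additional symmetries \cite{OS}; see \cite{Orl,OW} for its Hamiltonian aspects and its relation to point symmetries. Takasaki and Takebe constructed the corresponding $w_{1+\infty}$ symmetries \cite{TT} of the dKP hierarchy of Kodama and Gibbons \cite{KG}. Fu, Ilangovane, Tamizhmani and Zhang \cite{FITZ} regarded the dKP flows as evolution equations for one function $U(X,Y)$. From a Lax triad they obtained isospectral flows $\wt K_s$ and non-isospectral flows $\wt\sigma_s$, showed that all of them are Hamiltonian, and found two sequences of symmetries and two of conserved quantities for each $U_T=\wt K_s$. They left open the integrability properties and the continuum limit of the semi-discrete dKP hierarchy.

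These are existence results, and less is known in the opposite direction. Zakharov and Schulman restricted translation-invariant integrals of motion by means of wave resonances \cite{ZS1,ZS2}. Zakharov and Konopelchenko used expansions in momentum space to show that KP has no regular recursion operator \cite{ZK}. However, the master symmetries and additional symmetries are nonlocal and depend explicitly on $X$ and $Y$. To our knowledge, no classification has been given in a class large enough to contain them.

The aim of this paper is to give such a classification, in the class defined in Sec.~\ref{subsec:notions}. Let $\cL$ and $\cM$ be the Lax and Orlov functions. We prove that for each $s\geq3$ the symmetries of the single equation $U_T=\wt K_s$ are exactly
\begin{align}\label{intro:sym}
\pa_X\Res F(\cL,\cM+sT\cL^{s-1})+c\,(XU_X+YU_Y+T\wt K_s),
\end{align}
and that its conserved quantities are exactly
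\begin{align}\label{intro:cq}
\iint U\,\pa_X\Res F(\cL,\cM+sT\cL^{s-1})\,\mathrm dX\mathrm dY.
\end{align}
Here $F$ is an arbitrary polynomial and $c$ is a constant. The symmetries in \cite{FITZ} are those with $c=0$ and $F$ of degree at most one in its second argument. We also prove that $\pa_X$ is the only Noether operator up to a factor. The classification is carried out for every nonlinear flow $\pa_X\Res\Phi(\cL,\cM)$ with polynomial $\Phi$, including the non-isospectral ones, and for its analogues in the other two cases of \eqref{eq:family}. The case $h\neq0$ answers the question in \cite{FITZ}.

We start from the idea of \cite{ZS1,ZK} that the three-wave resonance obstructs the quadratic term of an invariant object. The new step is to take the residue at this resonance and apply a formal Radon transform. The result is the Poisson bracket of a plane, or the Moyal bracket in the KP case. The linear part of any symmetry must be a derivation of this bracket, and the derivations can be listed.

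Sec.~\ref{sec:prelim} fixes the setting, and Sec.~\ref{sec:hierar} constructs the flows of the three hierarchies. Symmetries are classified in Sec.~\ref{sec:sym}. Hamiltonian structures and conserved quantities are classified in Sec.~\ref{sec:Ham}.

\section{Preliminary}\label{sec:prelim}

\subsection{Basic notions}\label{subsec:notions}

We work over $\CC$ and use the symbolic representation (cf.~\cite{Wang}) with variable coefficients. Put $e_j=\exp(\xi_jX+\eta_jY)$. An $n$-linear \emph{operation} $g$ is defined by
\begin{align}
g(e_1,\dots,e_n)=g\,e_1\cdots e_n,\qquad g\in\CC(\xi_1,\eta_1,\dots,\xi_n,\eta_n)[X,Y],
\end{align}
where the same letter denotes the operation and its symbol. Its values on $X^aY^be_j=\pa_{\xi_j}^a\pa_{\eta_j}^be_j$ are found by differentiating this formula. Thus $g$ is a multilinear map on exponential polynomials with generic exponents, and it commutes with differentiation in the exponents. Products of operations and substitutions of one into another are again operations. We call $g$ \emph{regular} if its symbol is polynomial in the $\eta_j$. No condition is put on its poles in the $\xi_j$.

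Let $\cS$ be the space of formal series
\begin{align}\label{def:S}
G=\sum_{n\geq1}\frac1{n!}G_n(U,\dots,U)
\end{align}
with symmetric regular $G_n$. Its elements are our vector fields, and as in \cite{FHTZ} they vanish at $U=0$. The space $\cS$ is an ideal in the differential ring $\cR=\CC[X,Y]\oplus\cS$. On symbols, the total derivative $\pa_X$ is multiplication by $\xi_1+\dots+\xi_n$ plus a locally nilpotent operator, so it is invertible on $\cS$. Hence $\cS$ contains everything obtained from $U$ by sums, products, multiplication by $X$ and $Y$, and application of $\pa_Y$ and $\pa_X^{\pm1}$.

An \emph{operator} is a series $\theta=\sum_{n\geq0}\frac1{n!}\theta_n(U,\dots,U,\cdot)$, where $\theta_n$ is a regular $(n+1)$-linear operation, symmetric in its first $n$ arguments. A \emph{functional} is a formal sum, finite in each degree, of terms
\[
\langle f,g\rangle=\iint fg\,\mathrm dX\mathrm dY,\qquad f,g\in\cS.
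\]
In particular, it has no terms of degree less than two. The integrals are understood degree by degree. After polarization they are evaluated on functions whose Fourier transforms are smooth and supported near generic frequencies with zero sum. For such functions the poles of the symbols are avoided, the integrals converge, and integration by parts is legitimate. Since a symbol is determined by its values near generic frequencies, the usual rules of variational calculus \cite{FF} hold. The adjoint of an operator is an operator, and
\begin{align}\label{eq:grad}
\grad\langle f,g\rangle=f'^*g+g'^*f,
\end{align}
where the prime is the G\^ateaux derivative. A functional is determined by its gradient, and $\gamma\in\cS$ is a gradient if and only if $\gamma'^*=\gamma'$.

All these objects may depend on $T$. Each homogeneous component is then required to be a finite sum $\sum c_i(T)g_i$, with $c_i$ smooth on an interval containing $0$. For $Z,W\in\cS$ put
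\[
\llb Z,W\rlb=Z'[W]-W'[Z],\qquad L_Z\theta=\theta'[Z]-Z'\theta-\theta Z'^*.
\]
The Lie derivatives satisfy
\begin{align}\label{eq:Lie}
[L_Z,L_W]=-L_{\llb Z,W\rlb}.
\end{align}
A symmetry $G$, a conserved quantity $H$, a Noether operator $\theta$ and a recursion operator $R$ of $U_T=K$ are defined respectively by
\begin{subequations}
\begin{align}
&G_T+\llb G,K\rlb=0,\label{def:sym}\\
&H_T+\langle\grad H,K\rangle=0,\label{def:cq}\\
&\theta_T+L_K\theta=0,\label{def:Noe}\\
&R_T+R'[K]+RK'-K'R=0.\label{def:rec}
\end{align}
\end{subequations}

\subsection{The three brackets}

Fix constants $\epsilon,h$ with $\epsilon h=0$. On Laurent series $\cR((P^{-1}))$ define
\begin{align}\label{def:br}
\{f,g\}=(1+hP)\sum_{n\ \mathrm{odd}}\frac{(\epsilon/2)^{n-1}}{n!}\,\Pi^n(f,g),
\end{align}
where
\[
\Pi^n(f,g)=\sum_{k=0}^n(-1)^k\binom nk(\pa_P^{n-k}\pa_X^kf)(\pa_P^k\pa_X^{n-k}g).
\]
For $\epsilon=h=0$ this is the canonical Poisson bracket. For $\epsilon\neq0$ it is the Moyal bracket, which describes the KP hierarchy \cite{Kup,Str}. For $h\neq0$ it is the canonical bracket in $(k,X)$, where $P=(e^{hk}-1)/h$ is the symbol of the difference quotient. It is a Lie bracket in each case.

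The same formula, with $(\lambda,\mu)$ in place of $(P,X)$, defines a bracket on $\CC[\lambda,\mu]$, and we write $\ad F=\{F,\cdot\}$. Each $\Pi^n$ is invariant under the shears $X\mapsto X+cP$. Therefore
\begin{align}\label{def:f}
F(\lambda,\mu)\mapsto f=F(P,X+2YP)
\end{align}
preserves brackets, and $P\pa_X$ is a derivation of \eqref{def:br}. For a Laurent series $g$, we write $g_+$ for its polynomial part, $g_-=g-g_+$, and $\Res g$ for its coefficient of $P^{-1}$. We also put
\[
J=\pa_X+\frac h2\pa_Y,\qquad \Theta=\frac12\pa_X^{-1}\pa_Y,\qquad \Sigma=\mu\pa_\mu-1.
\]

\section{The hierarchies and their algebra of flows}\label{sec:hierar}

For $h=0$ the flows in this section and their commutators are known \cite{OS,TT}. We derive them inside $\cS$, in a way that also covers $h\neq0$.

\subsection{Lax representations}

The $Y$-part of the Lax triad is described by
\begin{align}
\cV=\pa_Y-2P\pa_X-2\{U,\cdot\},
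\end{align}
which is a derivation of \eqref{def:br}. For $h=0$ it equals $\pa_Y-\{P^2+2U,\cdot\}$. For $h\neq0$ the equation $\cV\cL=0$ reads $J\cL=\{P+hU,\cL\}$, the dispersionless form of the first Lax equation of the differential-difference KP hierarchy \cite{FHTZ}.

\begin{lem}\label{lem:V}
The map $\cV$ is bijective on $\cS((P^{-1}))$, where it raises the order in $P$ by exactly one. For each $F\in\CC[\lambda,\mu]$ there is a unique $\wh F\in f+\cS((P^{-1}))$ with $\cV\wh F=0$, where $f$ is given by \eqref{def:f}. The map $F\mapsto\wh F$ preserves brackets.
\end{lem}

\begin{proof}
The term $-2P\pa_X$ is bijective and raises the order by one. The other terms do not raise the order, so $\cV$ is inverted by a geometric series. Since $\cV f=-2\{U,f\}$, we get $\wh F=f+2\cV^{-1}\{U,f\}$. The kernel of $\cV$ is closed under the bracket, so the last statement follows from uniqueness.
\end{proof}

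For $\epsilon=0$ the kernel is also closed under products. Then $\wh F=F(\cL,\cM)$, where $\cL=\wh\lambda$ and $\cM=\wh\mu$ are the Lax and Orlov functions. In all cases we define
\begin{align}\label{def:K}
K_F=\pa_X\Res\wh F\in\cS.
\end{align}

\begin{prop}\label{prop:Lax}
(1). We have
\begin{align}\label{eq:Lax}
2K_F=\cV\wh F_+=-\cV\wh F_-,
\end{align}
and $\wh F_+$ is the only element of $f+\cS[P]$ whose image under $\cV$ is independent of $P$.\\
(2). There is a unique $\gamma_F\in\cS$ with $K_F=J\gamma_F$.\\
(3). For fixed $F$, both $K_F$ and $\gamma_F$ are polynomial in $h$ when $\epsilon=0$, and polynomial in $\epsilon$ when $h=0$.
\end{prop}

\begin{proof}
(1). The series $\cV\wh F_+=-\cV\wh F_-$ is a polynomial in $P$ and also equals $2K_F+O(P^{-1})$. This gives \eqref{eq:Lax}. Uniqueness holds because $\cV$ raises the order on $\cS[P]$.

(2). The map $J$ is injective on $\cS$. For $h=0$ take $\gamma_F=\Res\wh F$. For $h\neq0$, setting $P=-1/h$ in $2K_F=\cV\wh F_+$ gives $\gamma_F=h^{-1}(\wh F_+-f)|_{P=-1/h}$.

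(3). Only finitely many terms of the geometric series contribute to each coefficient of $\wh F$, and they are polynomial in the parameter. This proves the claim except for $\gamma_F$ with $h\neq0$, which is a Laurent polynomial in $h$. If its lowest power of $h$ were negative, $J\gamma_F=K_F$ would show that $\pa_X$ annihilates the corresponding coefficient, which is impossible.
\end{proof}

For $\epsilon=h=0$, part (1) identifies the flows of \cite{FITZ} as
\begin{align}\label{eq:ident}
\wt K_s=K_{\lambda^s},\qquad \wt\sigma_s=K_{\mu\lambda^{s-1}}.
\end{align}
In all cases $K_\lambda=JU$. We shall need the first nonlinear isospectral flow explicitly. Put $\Phi_*=\lambda^3$ if $h=0$, and $\Phi_*=\lambda^2$ if $h\neq0$. By part (1), $(\wh\Phi_*)_+$ is respectively
\[
P^3+3UP+\tfrac32\pa_X^{-1}U_Y,\qquad P^2+2hUP+2U+h\pa_X^{-1}U_Y+h^2U^2,
\]
and
\begin{align}\label{eq:basic}
K_{\Phi_*}=
\begin{cases}
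\pa_X\big(\frac{\epsilon^2}4U_{XX}+\frac32U^2+\frac34\pa_X^{-2}U_{YY}\big),& h=0,\\[3pt]
J\big(\pa_X^{-1}U_Y+hU^2\big),& h\neq0.
\end{cases}
\end{align}
The right-hand side of \eqref{eq:family} is $K_{\Phi_*}$ in the first case and $\frac3{2h}(K_{\Phi_*}-U_Y)$ in the second.

\subsection{Algebra of flows}

Put $D=XU_X+YU_Y$. Let $\fg$ be the linear span of all $K_F$, of $U_X$, and, when $\epsilon=0$, of $D$.

\begin{prop}\label{prop:alg}
The space $\fg$ is a Lie algebra with
\begin{subequations}\label{eq:alg}
\begin{align}
&\llb K_{F_1},K_{F_2}\rlb=K_{\{F_1,F_2\}},\qquad \llb U_X,K_F\rlb=K_{F_\mu},\\
&\llb D,K_F\rlb=K_{\Sigma F},\qquad \llb U_X,D\rlb=U_X\qquad(\epsilon=0).
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Write $a=\wh F_1$ and $b=\wh F_2$. Differentiating $\cV a=0$ along $K_{F_2}$ and using \eqref{eq:Lax}, we find
\[
\cV(a'[K_{F_2}])=\{2K_{F_2},a\}=-\cV\{b_-,a\}.
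\]
By Lemma \ref{lem:V}, $a'[K_{F_2}]=\{a,b_-\}$. Hence
\[
a'[K_{F_2}]-b'[K_{F_1}]=\{a,b_-\}+\{a_-,b\}=\{a,b\}-\{a_+,b_+\}+\{a_-,b_-\}.
\]
The last two terms have no residue, which gives the first relation.

The derivation $\delta g=\pa_Xg-g'[U_X]$ of $\cR$ annihilates $U$ and commutes with $\pa_X$, $\pa_Y$ and $\cV$. Thus $\delta\wh F=\wh{F_\mu}$, and $\llb U_X,K_F\rlb=\delta K_F=K_{F_\mu}$.

Now let $\epsilon=0$ and take $\delta g=(X\pa_X+Y\pa_Y)g-g'[D]$. Then $\delta U=0$, $[\delta,\pa_X]=-\pa_X$ and $[\delta,\pa_Y]=-\pa_Y$, so $[\delta,\cV]=-\cV$. Thus $\delta\wh F=\wh{\mu F_\mu}$, and $\llb D,K_F\rlb=\delta K_F=K_{\Sigma F}$. The last relation is immediate.
\end{proof}

Write $K_F=\Lambda_FU+\frac12N_F(U,U)+\cdots$. Since $\pa_Y-2P\pa_X=-2\pa_X(P-\Theta)$, the part of $\pa_X\wh F$ linear in $U$ is $(P-\Theta)^{-1}\{f,U\}$. Therefore
\begin{align}\label{eq:lin}
\Lambda_F=(1+h\Theta)\sum_{n\ \mathrm{odd}}\frac{(\epsilon/2)^{n-1}}{n!}\,[\pa_P^nf]_\Theta\,\pa_X^n,
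\end{align}
where $\big[\sum_jP^jg_j(X,Y)\big]_\Theta=\sum_j\Theta^j\circ g_j$.

\section{Resonance bracket and symmetries}\label{sec:sym}

Call $\Phi\in\CC[\lambda,\mu]$ \emph{admissible} if its total degree is at least $3$ when $h=0$, and at least $2$ when $h\neq0$. We shall see that this means exactly that $K_\Phi$ is nonlinear. From now on $\Phi$ is admissible, and we study the single equation
\begin{align}\label{eq:main}
U_T=K_\Phi.
\end{align}

\subsection{Reduction to the quadratic term}

For a linear operation $C$ and an $n$-linear operation $g$, put
\[
C\cdot g=Cg-\sum_{j=1}^ng(\dots,C\,\cdot\,,\dots),\qquad \nabla g=g_T-\Lambda_\Phi\cdot g,
\]
where $C$ acts on the $j$-th argument in the $j$-th term. The map $\nabla$ obeys the Leibniz rule with respect to substitution of operations.

\begin{lem}\label{lem:inj}
If $g$ is an $n$-linear operation, not necessarily regular, with $n\geq2$ and $\nabla g=0$, then $g=0$.
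\end{lem}

\begin{proof}
Give weight one to $X$ and the $\eta_j$, and weight zero to $Y$ and the $\xi_j$. The weight of a polynomial is the largest weight of its monomials, and the weight of a quotient is the difference of the weights. The symbols of $Cg$ and of $g(\dots,C\,\cdot\,,\dots)$ are
\[
\sum_{a,b}\frac{(\pa_\xi^a\pa_\eta^bC)(\sum\xi_i,\sum\eta_i)\ \pa_X^a\pa_Y^bg}{a!\,b!},\qquad
\sum_{a,b}\frac{(\pa_X^a\pa_Y^bC)(\xi_j,\eta_j)\ \pa_{\xi_j}^a\pa_{\eta_j}^bg}{a!\,b!},
\]
where all derivatives are partial derivatives of symbols. Derivatives in $X$ and $\eta_j$ lower the weight, and the others do not raise it. So only the terms $a=b=0$ contribute to the top weight.

Let $\Phi_m$ be the top homogeneous part of $\Phi$, of degree $m$, and put $p=\eta/(2\xi)$. By \eqref{eq:lin}, the top-weight part $\omega$ of the symbol of $\Lambda_\Phi$ is $\xi\,\pa_p[\Phi_m(p,X+2Yp)]$, multiplied by $hp$ if $h\neq0$. Its weight is $d=m-1$ if $h=0$ and $d=m$ otherwise, so $d\geq2$. At $X=0$ we have $\omega=c(Y)\eta^d\xi^{1-d}$, where $c(Y)$ is a nonzero multiple of $\Phi_m(1,2Y)\not\equiv0$. Setting also $\eta_2=\dots=\eta_n=0$ shows that
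\[
\omega\Big(\sum\xi_j,\sum\eta_j\Big)-\sum\omega(\xi_j,\eta_j)\not\equiv0.
\]
Hence $g\mapsto\Lambda_\Phi\cdot g$ raises the weight of every nonzero symbol by exactly $d$.

Suppose $g\neq0$. The values $g(T)$ span a finite-dimensional space, which contains the values of $g_T$. At a time when $g(T)$ has the largest weight, $g_T=\Lambda_\Phi\cdot g$ is therefore impossible.
\end{proof}

For two waves we use the variables
\begin{align}\label{eq:pq}
\eta_j=2\xi_jp_j,\qquad \xi=\xi_1+\xi_2,\qquad p_1=p+\xi_2q,\qquad p_2=p-\xi_1q,
\end{align}
so that $\eta_1+\eta_2=2\xi p$. Let $B$ be the bilinear operation with symbol
\begin{align}\label{def:B}
B=-\frac{1+hp}{\xi_1\xi_2\,(q^2-\epsilon^2/4)}.
\end{align}
It is singular on the three-wave resonance $q^2=\epsilon^2/4$, and it does not depend on $\Phi$.

\begin{lem}\label{lem:quad}
We have $\nabla B=-N_\Phi$. Every symmetry $G$ of \eqref{eq:main} satisfies $G_2=G_1\cdot B$.
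\end{lem}

\begin{proof}
The terms of degrees one and two in \eqref{def:sym} are
\[
\nabla G_1=0,\qquad \nabla G_2=-G_1\cdot N_\Phi.
\]
If $\nabla B=-N_\Phi$, they give $\nabla(G_2-G_1\cdot B)=0$. By Lemma \ref{lem:inj}, the first statement for a given $\Phi$ therefore implies the second.

Take first $\Phi=\Phi_*$. By \eqref{eq:basic}, the symbols of $\Lambda_{\Phi_*}$ and $N_{\Phi_*}$ are $3\xi p^2+\epsilon^2\xi^3/4$ and $3\xi$ for $h=0$. For $h\neq0$ they are $2\xi p+2h\xi p^2$ and $2h\xi(1+hp)$. The identities
\[
\xi p^2-\xi_1p_1^2-\xi_2p_2^2=-\xi_1\xi_2\xi q^2,\qquad \xi^3-\xi_1^3-\xi_2^3=3\xi_1\xi_2\xi
\]
give $\Lambda_{\Phi_*}\cdot B=N_{\Phi_*}$. So the lemma holds for $\Phi_*$.

For general $\Phi$, the series $F(T)=\exp(T\ad\Phi_*)\Phi$ terminates, because $\ad\Phi_*$ lowers the degree in $\mu$. By \eqref{eq:alg}, $K_{F(T)}$ is a symmetry of $U_T=K_{\Phi_*}$. The case just proved gives $N_\Phi=\Lambda_\Phi\cdot B$ at $T=0$, which is the first statement.
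\end{proof}

\subsection{The resonance bracket}

The regularity of $G_1\cdot B$ is a condition on $G_1$ alone. To solve it, we regard $U$ as a superposition of plane waves $\pa_X\int w(p,X+2pY)\,\mathrm dp$ and pass from $U$ to $w$. This is done algebraically as follows. Put
\[
\psi=\xi e^{\xi(X+2pY)},\qquad \mathcal E=\CC(\xi,p)[X,Y]\,\psi,\qquad \mathcal W=\CC(\xi,\lambda)[\mu]\,e^{\xi\mu}.
\]
The part of $\pa_\xi^i\pa_p^j\psi$ of highest degree in $X,Y$ is $(X+2pY)^i(2\xi Y)^j\psi$. These derivatives therefore form a basis of $\mathcal E$ over $\CC(\xi,p)$. Define $\pi:\mathcal E\to\mathcal W$ by
\begin{align}
\pi\big(c(\xi,p)\,\pa_\xi^i\pa_p^j\psi\big)=\mu^ie^{\xi\mu}(-\pa_\lambda)^jc(\xi,\lambda).
\end{align}
This map is onto, commutes with $\pa_\xi$ and annihilates $\pa_p\mathcal E$. Modulo $\pa_p\mathcal E$, every element is a sum of terms with $j=0$, and $\pi$ is injective on such sums. Hence $\ker\pi=\pa_p\mathcal E$.

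A linear operation $C$ commutes with $\pa_p$ and $\pa_\xi$. It thus induces a map $\check C$ on $\mathcal W$, with $\check C\pi=\pi C$, which commutes with $\pa_\xi$. If $C\psi=\sum c_{ij}\pa_\xi^i\pa_p^j\psi$, then
\[
\check C\big(a(\lambda)e^{\xi\mu}\big)=\sum_{i,j}\mu^ie^{\xi\mu}(-\pa_\lambda)^j\big(c_{ij}(\xi,\lambda)a(\lambda)\big).
\]
So $C\mapsto\check C$ is an injective homomorphism of algebras. From $Y\psi=(2\xi)^{-1}\pa_p\psi$ and $X\psi=(\pa_\xi-\xi^{-1}-\xi^{-1}p\,\pa_p)\psi$ we obtain the rules
\begin{align}\label{eq:dict}
r(\pa_X)\mapsto r(\pa_\mu),\quad \Theta\mapsto\lambda,\quad 2Y\pa_X\mapsto-\pa_\lambda,\quad X+2\Theta Y\mapsto\mu,
\end{align}
for rational $r$. For regular $C$, it follows that $\check C$ is a finite sum
\begin{align}\label{eq:A}
A=\sum_i\alpha_i(\lambda,\mu)\,\pa_\lambda^{j_i}\,r_i(\pa_\mu)
\end{align}
with polynomial $\alpha_i$ and rational $r_i$.

\begin{lem}\label{lem:linear}
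The linear parts of $K_F$, $D$ and $U_X$ are transformed into $\ad F$, $\Sigma$ and $\pa_\mu$. An element of $\fg$ is determined by its linear part.
\end{lem}

\begin{proof}
We have $[Pg]_\Theta=\Theta[g]_\Theta$ and $[(X+2YP)g]_\Theta=[g]_\Theta X+2\Theta[g]_\Theta Y$. If $[g]_\Theta$ is transformed into a function of $\lambda,\mu$, then it commutes with $\Theta$, and the second expression equals $[g]_\Theta(X+2\Theta Y)$. By induction and \eqref{eq:dict}, $[f]_\Theta$ is transformed into multiplication by $F$. Now $\pa_P$ acts on $f$ as $\pa_\lambda+2Y\pa_\mu$ acts on $F$. Hence $[\pa_P^nf]_\Theta\pa_X^n$ is transformed into
\[
\sum_k\binom nk(\pa_\lambda^{n-k}\pa_\mu^kF)(-\pa_\lambda)^k\pa_\mu^{n-k}=\Pi^n(F,\cdot),
\]
and \eqref{eq:lin} gives $\check\Lambda_F=\ad F$. Likewise $X\pa_X+Y\pa_Y$ becomes $\mu\pa_\mu+\lambda\pa_\lambda-\pa_\lambda\circ\lambda=\Sigma$.

Suppose $\ad F+c\Sigma+c'\pa_\mu=0$. Applying this to $1$ gives $c=0$. If $h\neq0$, setting $\lambda=-1/h$ gives $c'=0$. If $h=0$, we may absorb $c'$ into $F$, since $U_X=K_\lambda$. Then $F$ is constant and $K_F=0$.
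\end{proof}

Bilinear operations can also be transformed. Let $\psi_j$ and $\mathcal E_j$ be copies of $\psi$ and $\mathcal E$ in the variables $(\xi_j,p_j)$. For a bilinear operation $g$ and $v_j\in\mathcal E_j$, the value $g(v_1,v_2)$ belongs to $\CC(\xi_1,\xi_2,p,q)[X,Y]\psi$, in the notation \eqref{eq:pq}. Let $\Res_q$ be the sum of the residues at the distinct zeros of $q^2-\epsilon^2/4$. Extend $\pi$ linearly over $\CC(\xi_1,\xi_2)$, and set
\begin{align}\label{def:bil}
\check g(\pi v_1,\pi v_2)=\pi\big(\xi\Res_qg(v_1,v_2)\big).
\end{align}

\begin{lem}\label{lem:res}
(1). The map $\check g$ is well defined, and it vanishes if the symbol of $g$ has no pole on the resonance. The operations $Cg$, $g(C\,\cdot\,,\cdot)$ and $g(\cdot,C\,\cdot\,)$ are transformed into $\check C\check g$, $\check g(\check C\,\cdot\,,\cdot)$ and $\check g(\cdot,\check C\,\cdot\,)$.\\
(2). For $w_j\in\CC(\xi_j)[\lambda,\mu,(1+h\lambda)^{-1}]e^{\xi_j\mu}$,
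\begin{align}\label{eq:key}
\check B(w_1,w_2)=-\{w_1,w_2\}.
\end{align}
\end{lem}

\begin{proof}
(1). We have $\xi\pa_{p_1}=\xi_1\pa_p+\pa_q$ and $\xi\pa_{p_2}=\xi_2\pa_p-\pa_q$. Since $\pi\Res_q$ annihilates derivatives in $p$ and $q$, the right-hand side of \eqref{def:bil} vanishes when $v_j\in\pa_{p_j}\mathcal E_j$. The coefficients of $v_j$ depend only on $(\xi_j,p_j)$, so they have no pole on the resonance. This gives the vanishing statement. The rules for $C$ follow from $\check C\pi=\pi C$ and from the fact that $C$ commutes with $\Res_q$.

(2). For any function $\varphi$ the chain rule gives
\[
\xi\,\pa_{\xi_1}\big|_{p_1,p_2}\varphi=\pa_{\xi_1}\big|_{p,q}(\xi\varphi)+\pa_p(\xi_2q\varphi)-\pa_q(q\varphi).
\]
The same holds for $\pa_{\xi_2}$, with $-\xi_1$ in place of $\xi_2$ in the middle term. Thus $\check B$, like the bracket, commutes with $\pa_{\xi_j}$ and is linear over $\CC(\xi_j)$ in its $j$-th argument. It is therefore enough to take $w_j=a_j(\lambda)e^{\xi_j\mu}=\pi(a_j(p_j)\psi_j)$. From \eqref{def:B},
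\[
\check B(w_1,w_2)=-(1+h\lambda)\Res_q\frac{a_1(\lambda+\xi_2q)\,a_2(\lambda-\xi_1q)\,e^{\xi\mu}}{q^2-\epsilon^2/4}.
\]
The Taylor series of the numerator is $\sum_n\frac{q^n}{n!}\Pi^n(w_1,w_2)$. If $\epsilon\neq0$, then $h=0$ and this series terminates. Finally, $\Res_q\,q^n/(q^2-\epsilon^2/4)$ is $(\epsilon/2)^{n-1}$ for odd $n$ and zero for even $n$.
\end{proof}

The next lemma is a variant of the classical descriptions of the derivations of the Poisson algebra \cite{ALD} and of the Weyl algebra \cite{Dix}. We prove it in the form that we need.

\begin{lem}\label{lem:der}
Let $A$ have the form \eqref{eq:A}, with $\alpha_i\in\CC[\lambda,\mu,(1+h\lambda)^{-1}]$. Let $w_j=a_j(\lambda)e^{\xi_j\mu}$, where $a_1,a_2$ range over all polynomials.\\
(1). If $A\{w_1,w_2\}=\{w_1,Aw_2\}$, then $A$ is a constant.\\
(2). If the $\alpha_i$ are polynomials and
\begin{align}\label{eq:Leib}
A\{w_1,w_2\}=\{Aw_1,w_2\}+\{w_1,Aw_2\},
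\end{align}
then $A=\ad F+c\Sigma+c'\pa_\mu$ for a polynomial $F$ and constants $c,c'$. If $\epsilon\neq0$, then $c=0$.
\end{lem}

\begin{proof}
We first show that $A$ is a differential operator in both cases. Write $A(ae^{\xi\mu})=e^{\xi\mu}A(\xi)a$. Here $A(\xi)$ is an ordinary differential operator in $\lambda$, polynomial in $\mu$ and rational in $\xi$. Suppose it has a pole at $\xi=\xi_0$, with leading coefficient $A_0\neq0$. For $a_2=1$ we have $\{w_1,w_2\}=be^{(\xi_1+\xi_2)\mu}$, where
\[
b=(1+h\lambda)\Big(\xi_2\pa_\lambda a_1+\frac{\epsilon^2}{24}\xi_2^3\pa_\lambda^3a_1+\cdots\Big).
\]
The right-hand side of either identity has poles only on lines $\xi_1=\mathrm{const}$ and $\xi_2=\mathrm{const}$. It has none on $\xi_1+\xi_2=\xi_0$, so $A_0b=0$. For fixed $\xi_2\neq0$, the polynomials $b$ fill an infinite-dimensional space, which contradicts $A_0\neq0$. Hence $A$ is a differential operator. Expanding in $\xi_1,\xi_2$, we see that the assumed identity holds for all $w_1,w_2\in\CC[\lambda,\mu]$.

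We shall use the following observation. \emph{If $A$ has order $m\geq1$, then $[A,\ad w]$ has order $m$ for some $w$ of degree two.} Indeed, choose a point $(\lambda_0,\mu_0)$ with $1+h\lambda_0\neq0$ at which the principal symbol of $A$ is nonzero. For quadratic forms $w$ in $\lambda-\lambda_0$ and $\mu-\mu_0$, the operators $\ad w$ are vector fields vanishing at this point, and their linear parts fill $\mathfrak{sl}_2$. No nonzero binary form of positive degree is $\mathfrak{sl}_2$-invariant, which proves the observation.

(1). Since $A$ commutes with every $\ad w$, it is multiplication by a function. This function is annihilated by $\ad\lambda$ and $\ad\mu$, so it is constant.

(2). Taking $w_1=1$ shows that $A1$ is a constant, say $-c$. Then $A-c\Sigma$ annihilates $1$.

Let $\epsilon=0$. Then $\Sigma$ satisfies \eqref{eq:Leib}, so we may assume $c=0$. The operator $[A,\ad w]=\ad(Aw)$ has order at most one. By the observation, $A=u\pa_\lambda+v\pa_\mu$. For $(w_1,w_2)=(\lambda,\mu)$, equation \eqref{eq:Leib} reads
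\[
hu=(1+h\lambda)(u_\lambda+v_\mu).
\]
Thus $u=-(1+h\lambda)F_\mu$ for some polynomial $F$. After subtracting $\ad F$ we have $u=0$, and hence $v_\mu=0$. Write $v=(1+h\lambda)\pa_\lambda g(\lambda)+c'$ with a polynomial $g$. Then $v\pa_\mu=\ad g+c'\pa_\mu$, as required.

Let $\epsilon\neq0$, so that $h=0$. The operator $\Sigma$, and hence $A-c\Sigma$, still satisfies \eqref{eq:Leib} when $w_1$ is $\lambda$ or $\mu$. The values $u,v$ of $A-c\Sigma$ on $\lambda,\mu$ therefore satisfy $u_\lambda+v_\mu=0$. Choose $F$ with $u=-F_\mu$ and $v=F_\lambda$. The operator $A_1=A-c\Sigma-\ad F$ annihilates $1,\lambda,\mu$, so it commutes with $\ad\lambda=\pa_\mu$ and $\ad\mu=-\pa_\lambda$. Thus $A_1=a(\pa_\lambda,\pa_\mu)$ for a polynomial $a$.

Now apply \eqref{eq:Leib} for $A_1+c\Sigma$ to the generating series $w_j=e^{t_j\lambda+\xi_j\mu}$. Put $z_j=(t_j,\xi_j)$, $\kappa=t_1\xi_2-t_2\xi_1$ and $\rho(\kappa)=\frac2\epsilon\sinh\frac{\epsilon\kappa}2$. Since $\{w_1,w_2\}=\rho(\kappa)w_1w_2$ and $\Sigma w_j=(\xi_j\pa_{\xi_j}-1)w_j$, we obtain the identity of entire functions
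\[
\rho(\kappa)\big[a(z_1+z_2)-a(z_1)-a(z_2)\big]+c\Big[\rho(\kappa)-\kappa\cosh\frac{\epsilon\kappa}2\Big]=0.
\]
At $\kappa=2\pi\mathrm i/\epsilon$ it gives $c=0$. Then $a$ is additive, hence linear. Since $A_1\lambda=A_1\mu=0$, we conclude that $A_1=0$.
\end{proof}

\subsection{Classification of symmetries}

\begin{thm}\label{thm:sym}
Let $\Phi$ be admissible. Every symmetry of $U_T=K_\Phi$ is a finite sum $\sum c_i(T)Z_i$ with $Z_i\in\fg$. Thus the symmetries are exactly the solutions of this form of the linear equation $Z_T=\llb K_\Phi,Z\rlb$ in the Lie algebra \eqref{eq:alg}.
\end{thm}

\begin{proof}
Let $G$ be a symmetry. By Lemma \ref{lem:quad}, $G_1\cdot B=G_2$ is regular. By Lemma \ref{lem:res}, $A=\check G_1$ satisfies \eqref{eq:Leib} for each $T$. Lemmas \ref{lem:der} and \ref{lem:linear} then give a unique $Z(T)\in\fg$ with linear part $G_1(T)$. It depends linearly on $G_1(T)$, so it is a smooth curve in a finite-dimensional subspace of $\fg$.

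The element $Z_T+\llb Z,K_\Phi\rlb$ of $\fg$ has linear part $\nabla G_1=0$, so it vanishes. Hence $G-Z$ is a symmetry without a linear part. If it were nonzero, its lowest homogeneous component would have degree at least two and would be annihilated by $\nabla$. This contradicts Lemma \ref{lem:inj}, so $G=Z$.
\end{proof}

The hypothesis is sharp. If $F$ is not admissible, then $\{f,U\}=g_1P+g_0$ with $g_0,g_1$ linear in $U$. Proposition \ref{prop:Lax} gives $\wh F_+=f+\pa_X^{-1}g_1$, so $K_F=g_0+\Theta g_1$ is linear. Every linear equation has the symmetry $G=U$, which is not in $\fg$ because the identity map violates \eqref{eq:Leib}. By the theorem, this also shows that admissible flows are nonlinear.

For the two hierarchies the linear equation can be solved explicitly.

\begin{cor}\label{cor:sym}
(1). Let $\lambda^s$ be admissible. The symmetries of $U_T=K_{\lambda^s}$ are exactly
\begin{align}\label{eq:iso}
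K_{F(T)}+c\,(D+TK_{\lambda^s})+c'U_X,\qquad F(T)=\exp(T\ad\lambda^s)F,
\end{align}
where $F\in\CC[\lambda,\mu]$ and $c,c'\in\CC$, with $c=0$ if $\epsilon\neq0$. They form a Lie algebra isomorphic to $\fg$. For dKP this is the algebra of polynomial vector fields on the plane with constant divergence. For KP it is the first Weyl algebra modulo constants.\\
(2). Let $\epsilon=h=0$ and $s\geq3$. The symmetries of $U_T=\wt\sigma_s$ are spanned by $D$ and the flows $K_F$ with
\begin{align}\label{eq:noniso}
F=(\mu\lambda^{s-1})^a\big(\lambda^{2-s}+(s-2)T\big)^b,
\end{align}
where $a\geq1$ and $b\geq0$ are integers and $(s-2)b\leq(s-1)a$.
\end{cor}

\begin{proof}
Write a symmetry as $K_{F(T)}+c(T)D+c'(T)U_X$, omitting $D$ if $\epsilon\neq0$ and $U_X$ if $h=0$. By the proof of Lemma \ref{lem:linear}, this decomposition is unique up to the constant term of $F(T)$. By \eqref{eq:alg}, $c$ and $c'$ are constant. In case (1), $U_X$ is a symmetry, and so is $D+TK_{\lambda^s}$ when $\epsilon=0$. In case (2), $D$ is a symmetry. After subtracting these and adjusting the constant term of $F(T)$, we are left with
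\begin{align}\label{eq:FT}
F_T=\{\Phi,F\}.
\end{align}

In case (1) this gives \eqref{eq:iso}, and evaluation at $T=0$ is an isomorphism onto $\fg$. For dKP, the map $K_F\mapsto\ad F$, $D\mapsto\mu\pa_\mu$ identifies $\fg$ with the vector fields of constant divergence. For KP, the Moyal bracket is the commutator of the Weyl algebra up to a factor.

In case (2) put $k=s-2$. Every monomial has the form $\Phi^a\lambda^j$ with $a\geq0$ and $j\geq-(s-1)a$, and
\[
\{\Phi,\Phi^a\lambda^j\}=-j\,\Phi^a\lambda^{j+k}.
\]
The values of $F(T)$ span a finite-dimensional space invariant under $\ad\Phi$. So only monomials with $j=-kb$, $b\geq0$, can occur. The solution of \eqref{eq:FT} with initial value $\Phi^a\lambda^{-kb}$ is \eqref{eq:noniso}.
\end{proof}

For dKP, the polynomial in \eqref{eq:iso} is $F(\lambda,\mu+sT\lambda^{s-1})$, and we obtain \eqref{intro:sym}.

\section{Hamiltonian structures and conserved quantities}\label{sec:Ham}

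We begin with a rigidity statement for operators. It will give both the existence and the uniqueness of the Hamiltonian structures.

\begin{lem}\label{lem:rec}
Let $\Phi$ be admissible, and let $\theta$ be an operator such that $R=\theta J^{-1}$ satisfies \eqref{def:rec} with $K=K_\Phi$. Then $R$ is a constant. In particular, if $L_{K_\Phi}J=0$, every Noether operator of \eqref{eq:main} is a constant multiple of $J$.
\end{lem}

\begin{proof}
Put $C\diamond g=Cg-g(\cdot,C\,\cdot\,)$. The terms of degrees zero and one in \eqref{def:rec} are
\[
\nabla R_0=0,\qquad \nabla R_1=-R_0\diamond N_\Phi.
\]
By Lemma \ref{lem:quad}, $\nabla(R_1-R_0\diamond B)=0$. Lemma \ref{lem:inj} gives $R_1=R_0\diamond B$. The symbol of $R_1$ is $\theta_1/(\xi_2(1+hp_2))$, which has no pole on the resonance. By Lemma \ref{lem:res}, the operator $\check R_0=\check\theta_0(1+h\lambda)^{-1}\pa_\mu^{-1}$ satisfies the hypothesis of Lemma \ref{lem:der}(1). So $R_0$ is a scalar $c$, and $\nabla R_0=0$ shows that $c$ does not depend on $T$. Now $R-c$ also satisfies \eqref{def:rec}. Its lowest component is annihilated by $\nabla$ and is at least bilinear, so $R=c$ by Lemma \ref{lem:inj}.

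Finally, if $K'J+JK'^*=0$, then substituting $\theta=RJ$ turns \eqref{def:Noe} into \eqref{def:rec}.
\end{proof}

The operator $J$ is skew-symmetric and independent of $U$. It defines the Poisson bracket $\{H_1,H_2\}_J=\langle\grad H_1,J\grad H_2\rangle$. We shall use two identities. For $\gamma\in\cS$,
\begin{align}\label{eq:LJ}
L_{J\gamma}J=-J(\gamma'-\gamma'^*)J,
\end{align}
so $L_{J\gamma}J=0$ if and only if $\gamma$ is a gradient. If $\gamma$ is a gradient and $L_ZJ=0$, then \eqref{eq:grad} gives
\begin{align}\label{eq:Jgrad}
J\grad\langle\gamma,Z\rangle=J\gamma'[Z]-Z'[J\gamma]=\llb J\gamma,Z\rlb.
\end{align}

\begin{thm}\label{thm:Ham}
Let $F\in\CC[\lambda,\mu]$, and let $\bar F$ be any polynomial with $\bar F_\mu=F$. Then
\begin{align}\label{eq:Ham}
K_F=J\frac{\delta H_F}{\delta U},\qquad H_F=\langle U,\pa_X\gamma_{\bar F}\rangle,
\end{align}
and
\begin{align}\label{eq:Halg}
\{H_{F_1},H_{F_2}\}_J=H_{\{F_1,F_2\}}.
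\end{align}
\end{thm}

\begin{proof}
The expressions in parentheses in \eqref{eq:basic} are gradients, so $L_{K_{\Phi_*}}J=0$. By Corollary \ref{cor:sym}, the equation $U_T=K_{\Phi_*}$ has a symmetry $G$ with $G|_{T=0}=K_{\bar F}$. By \eqref{eq:Lie}, $L_G$ commutes with $\pa_T+L_{K_{\Phi_*}}$. Hence $L_GJ$ is a Noether operator of this equation, and Lemma \ref{lem:rec} gives $L_{K_{\bar F}}J=\chi J$ for a constant $\chi$. Since $K_F=\llb U_X,K_{\bar F}\rlb$ and $L_{U_X}J=0$, we obtain
\[
L_{K_F}J=-[L_{U_X},L_{K_{\bar F}}]J=0.
\]
By \eqref{eq:LJ}, $\gamma_F$ is a gradient for every $F$. Now \eqref{eq:Jgrad} with $\gamma=\gamma_{\bar F}$ and $Z=U_X$ gives \eqref{eq:Ham}. With $\gamma=\gamma_{F_1}$ and $Z=K_{F_2}$ it gives \eqref{eq:Halg}.
\end{proof}

\begin{thm}\label{thm:cq}
Let $\Phi$ be admissible. For the equation $U_T=K_\Phi$ the following statements hold.\\
(1). Every recursion operator is a constant.\\
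(2). Every Noether operator, and hence every Hamiltonian operator, is a constant multiple of $J$.\\
(3). The conserved quantities are exactly the $H_{F(T)}$, where $F(T)$ is a solution of $F_T=\{\Phi,F\}$ in polynomials of bounded degree. For $\Phi=\lambda^s$ these solutions are $\exp(T\ad\lambda^s)F$. For the non-isospectral dKP equations they are spanned by constants and the polynomials \eqref{eq:noniso}.
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{lem:rec} with $\theta=RJ$. Part (2) follows from the same lemma, since $L_{K_\Phi}J=0$ by Theorem \ref{thm:Ham}.

For (3), let $H$ be a functional with gradient $\gamma$. By \eqref{eq:Jgrad}, applying $J\grad$ to the left-hand side of \eqref{def:cq} gives $(J\gamma)_T+\llb J\gamma,K_\Phi\rlb$. So $H$ is conserved if and only if $J\gamma$ is a symmetry. In particular, the stated $H_{F(T)}$ are conserved.

Conversely, let $H$ be conserved. By Theorem \ref{thm:sym},
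\[
J\gamma=K_{F(T)}+c(T)D+c'(T)U_X.
\]
The Lie derivatives of $J$ along $J\gamma$, $K_F$ and $U_X$ vanish. With $E=X\pa_X+Y\pa_Y$ we have $E^*=-E-2$, so $L_DJ=[J,E]+2J=3J$. Hence $c=0$. If $h=0$, the term $c'U_X$ is absorbed into $K_{F(T)}$. If $h\neq0$, the linear part of $\gamma-\gamma_{F(T)}$ has symbol $c'/(1+hp)$, which is regular only for $c'=0$. Thus $H=H_{F(T)}$. Since $K_{F(T)}$ is a symmetry, $F(T)$ satisfies \eqref{eq:FT} after adjustment of its constant term. The solutions of \eqref{eq:FT} were found in Corollary \ref{cor:sym}.
\end{proof}

For dKP we have $H_F=\langle U,K_{\bar F}\rangle$, so part (3) gives \eqref{intro:cq}. The first conserved quantity of \eqref{eq:dKP} outside the two sequences of \cite{FITZ} comes from $F=\mu^2$. Here $K_{\mu^2}=4(XYU_X+Y^2U_Y+2YU)$, and the conserved quantity is
\[
2\iint\big(XYU^2+Y^2U\pa_X^{-1}U_Y\big)\,\mathrm dX\mathrm dY+6TH_{\mu\lambda^2}+9T^2H_{\lambda^4}.
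\]
For $U_T=\wt\sigma_s$ with $s\geq3$, the time-independent conserved quantities are spanned by the $H_F$ with $F=(\mu\lambda^{s-1})^a$, $a\geq1$. By \eqref{eq:Halg} they are in involution.

It remains to relate the semi-discrete hierarchy to the continuous one.

\begin{cor}\label{cor:limit}
Let $\epsilon=0$. For fixed $F$, the semi-discrete flow $K_F$ and Hamiltonian $H_F$ are polynomial in $h$, and at $h=0$ they are those of dKP. The same holds for $J$ and for the relations \eqref{eq:alg} and \eqref{eq:Halg}. For $s\geq3$, every symmetry and every conserved quantity of $U_T=\wt K_s$ is the limit, as $h\to0$, of one of the semi-discrete equation $U_T=K_{\lambda^s}$.
\end{cor}

\begin{proof}
The first two statements follow from Proposition \ref{prop:Lax}(3), \eqref{eq:Ham} and \eqref{def:br}. The last follows from Corollary \ref{cor:sym} and Theorem \ref{thm:cq}, because
\[
\exp(T\ad\lambda^s)F=F\big(\lambda,\mu+sT(1+h\lambda)\lambda^{s-1}\big)
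\]
is polynomial in $h$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the symmetries, conserved quantities, Noether operators and recursion operators of every nonlinear flow $K_\Phi$ in the dKP, KP and semi-discrete dKP cases. All the answers are governed by one bracket, which can be read off from the quadratic term of the equation at the three-wave resonance. Its derivations give the symmetries, and its inner derivations give the conserved quantities. The Hamiltonian operator is unique because only constants commute with all inner derivations. The Kac-Moody-Virasoro algebras of \cite{FITZ} correspond to the polynomials of degree at most one in $\mu$.

The classification refers to the class of Sec.~\ref{subsec:notions}. It does not cover symmetries that move the zero solution, such as the general point symmetries with arbitrary functions of time \cite{OW}. Nor does it cover nonlocality in $Y$, or the bilocal recursion operators of \cite{SF}. The functionals are formal, and we do not claim that they converge for arbitrary rapidly decreasing $U$. The dispersive differential-difference KP hierarchy \cite{FHTZ} has symbols that are not rational in $\xi$, and it is not treated here.

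\begin{thebibliography}{99}

\bibitem{Yu} L. Yu, Waterbag reductions of the dispersionless discrete KP hierarchy, J. Phys. A 33 (2000) 8127.

\bibitem{FHTZ} W. Fu, L. Huang, K.M. Tamizhmani, D.J. Zhang, Integrable properties of the differential-difference Kadomtsev-Petviashvili hierarchy and continuum limits, arXiv:1211.3585.

\bibitem{OF} W. Oevel, B. Fuchssteiner, Explicit formulas for symmetries and conservation laws of the Kadomtsev-Petviashvili equation, Phys. Lett. A 88 (1982) 323.

\bibitem{CLL} H.H. Chen, Y.C. Lee, J.E. Lin, On a new hierarchy of symmetries for the Kadomtsev-Petviashvili equation, Physica D 9 (1983) 439.

\bibitem{Fuch} B. Fuchssteiner, Mastersymmetries, higher order time-dependent symmetries and conserved densities of nonlinear evolution equations, Prog. Theor. Phys. 70 (1983) 1508.

\bibitem{OS} A.Yu. Orlov, E.I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986) 171.

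\bibitem{Orl} A.Yu. Orlov, Vertex operator, $\bar\pa$-problem, symmetries, variational identities and Hamiltonian formalism for 2+1 integrable systems, in: Plasma Theory and Nonlinear and Turbulent Processes in Physics, World Scientific, Singapore, 1988.

\bibitem{OW} A.Yu. Orlov, P. Winternitz, $P_\infty$ algebra of KP, free fermions and 2-cocycle in the Lie algebra of pseudodifferential operators, arXiv:solv-int/9701008.

\bibitem{TT} K. Takasaki, T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995) 743.

\bibitem{KG} Y. Kodama, J. Gibbons, A method for solving the dispersionless KP hierarchy and its exact solutions II, Phys. Lett. A 135 (1989) 167.

\bibitem{FITZ} W. Fu, R. Ilangovane, K.M. Tamizhmani, D.J. Zhang, Integrability properties of the dispersionless Kadomtsev-Petviashvili hierarchy, arXiv:1312.7174.

\bibitem{ZS1} V.E. Zakharov, E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980) 192.

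\bibitem{ZS2} V.E. Zakharov, E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283.

\bibitem{ZK} V.E. Zakharov, B.G. Konopelchenko, On the theory of recursion operator, Commun. Math. Phys. 94 (1984) 483.

\bibitem{Wang} J.P. Wang, On the structure of (2+1)-dimensional commutative and noncommutative integrable equations, J. Math. Phys. 47 (2006) 113508.

\bibitem{FF} B. Fuchssteiner, A.S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, Physica D 4 (1981) 47.

\bibitem{Kup} B.A. Kupershmidt, Quantizations and integrable systems, Lett. Math. Phys. 20 (1990) 19.

\bibitem{Str} I.A.B. Strachan, The Moyal bracket and the dispersionless limit of the KP hierarchy, J. Phys. A 28 (1995) 1967.

\bibitem{ALD} A. Avez, A. Lichnerowicz, A. Diaz-Miranda, Sur l'alg\`ebre des automorphismes infinit\'esimaux d'une vari\'et\'e symplectique, J. Differential Geom. 9 (1974) 1.

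\bibitem{Dix} J. Dixmier, Enveloping Algebras, North-Holland, Amsterdam, 1977.

\bibitem{SF} P.M. Santini, A.S. Fokas, Recursion operators and bi-Hamiltonian structures in multidimensions I, Commun. Math. Phys. 115 (1988) 375.

\end{thebibliography}

\end{document}
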